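\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\LL}{\mathcal L_{k,p}}
\newcommand{\CC}{\mathcal C_{k,p}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avgint}{\frac{1}{\omega_{n-1}}\int}

\title{Higher-Order Minkowski Inequalities\\
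via a Single Euclidean Divergence Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp inequality of Wang and Yang between
the Newton flux of a gradient-weighted $k$-Hessian potential and the
boundary integral of $H_k^p/H_{k-1}^{p-1}$. The hypotheses are
unchanged, and in particular the potential may have critical points.
We apply the divergence theorem to one Euclidean vector field and then
use Young's inequality on the boundary. The field involves a convex
function of the gradient, which can be chosen to vanish near the
critical set. When equality holds, the remainder determines both the
domain and the potential. We also identify the limit of the flux as
$p\downarrow1$ for an arbitrary family of such potentials.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Minkowski inequalities compare the total mean curvatures of different
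orders of a closed hypersurface. For a smooth bounded domain
$\Omega\subset\RR^n$ whose boundary has outward shape operator $h$, put
\[
 H_j=\binom{n-1}{j}^{-1}\sigma_j(h),\qquad
 A_j(\Omega)=\avgint_{\partial\Omega}H_j\dd S,\qquad
 \omega_{n-1}=|\Sphere^{n-1}|.
\]
Two consecutive orders are compared by
\begin{equation}\label{eq:AF}
 A_k(\Omega)\ge A_{k-1}(\Omega)^{\frac{n-k-1}{n-k}}.
\end{equation}
The convex case belongs to the Alexandrov--Fenchel theory. Guan and Li
\cite{GuanLi} proved \eqref{eq:AF} for star-shaped $k$-convex domains,
using the flows of Gerhardt and Urbas \cite{Gerhardt,Urbas}. Chang and
Wang \cite{ChangWang} approached nonconvex domains by optimal transport.

Potential theory offers another route. Following work on harmonic
potentials \cite{AM} and on convex domains \cite{FMP}, Agostiniani,
Fogagnolo, and Mazzieri \cite{AFM} bounded the $p$-capacity by the
$L^p$ norm of the mean curvature. Xia and Yin \cite{XiaYin} extended
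that result to anisotropic capacities and carried out the argument in
the Euclidean metric. Ma and Zhang \cite{MaZhang}, Xiao \cite{Xiao},
and Yin and Zhou \cite{YinZhou} obtained monotonicity formulas for the
homogeneous $k$-Hessian equation. Wang and Yang \cite{WY} then treated
the operator
\[
 \LL u=\Div\bigl(|Du|^{p-k-1}T_{k-1}(D^2u)Du\bigr),
\]
built from the Newton tensor $T_{k-1}$. This note gives a simpler proof
of their main theorem.

Throughout,
\[
 n\ge3,\qquad 1\le k\le n-2,\qquad 1<p<n-k,\qquad
 \alpha=\frac{n-k-p+1}{p-1},\qquad E=\RR^n\setminus\overline\Omega.
\]

\noindent\textbf{Hypotheses on the exterior potential.}
We call $u$ an \emph{exterior potential} if it has the five properties
required in \cite{WY}.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*,itemsep=2pt]
\item The function $u$ lies in $C^1_{\mathrm{loc}}(\overline E)$, maps
$E$ into $(0,1)$, equals $1$ on $\partial\Omega$, and tends to $0$ at
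infinity.
\item Near each noncritical point of $E$, it is a $C^3$ solution of
$\LL u=0$. It has no critical point on $\partial\Omega$, and is $C^3$
up to the boundary near $\partial\Omega$.
\item At each noncritical point of $E$, the shape operator $h$ of the
level set, taken with respect to $-Du/|Du|$, satisfies
$\sigma_{k-1}(h)>0$.
\item The field $F=-|Du|^{p-k-1}T_{k-1}(-D^2u)Du$ extends from
$\{Du\ne0\}$ to a locally integrable field on $E$ with $\Div F=0$ in
the sense of distributions.
\item There is $\mathsf a>0$ such that
$|x|^{\alpha+j}D^j(u-\mathsf a|x|^{-\alpha})\to0$ as $|x|\to\infty$,
for $j=0,1,2$.
\end{enumerate}
The normalized flux of such a potential is
\[
 \CC(\Omega;u)=\avgint_{\partial\Omega}
 \left(\frac{|Du|}{\alpha}\right)^{p-1}H_{k-1}\dd S.
\]

\begin{thmA}[Wang--Yang \cite{WY}]
Suppose that $\Omega$ is smooth, bounded, strictly star-shaped, and
strictly $k$-convex. Every $u$ with properties \textup{(P1)--(P5)}
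satisfies
\begin{equation}\label{eq:main}
 \CC(\Omega;u)^{\frac{n-k-p}{n-k-p+1}}
 \le\avgint_{\partial\Omega}\frac{H_k^p}{H_{k-1}^{p-1}}\dd S.
\end{equation}
The two sides agree exactly when $\Omega$ is a ball. The only exterior
potential of $B_R(x_0)$ is $(R/|x-x_0|)^\alpha$.
\end{thmA}

According to \cite[Theorem~1.1]{WYexist}, each such domain has a number
$\varepsilon_0>0$ for which an exterior potential exists whenever
$1<p<1+\varepsilon_0$. We use this existence statement only for the
following consequence of Theorem~A.

\begin{thmB}
Let $\Omega$ be as in Theorem~A. For each $p$ close to $1$, let $u_p$
be any exterior potential. Then
\[
 \lim_{p\downarrow1}\CC(\Omega;u_p)=A_{k-1}(\Omega).
\]
Moreover \eqref{eq:AF} holds, with equality exactly for balls.
\end{thmB}

In \cite{WY} the limit is obtained for the particular potentials of
\cite{WYexist}, through their comparison with interior balls. We do not
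need that comparison.

To prove Theorem~A we put $w=u^{-1/\alpha}$ and $q=|Dw|$, so that $q$
is constant for the radial potential. The equation says that a certain
field $J$ is divergence-free. Raising its curvature order by one gives
a field $K$, and we set $X=wK-qJ$. For an explicit affine function
$\phi$ of $u$, the field
\[
 Z=f(q)J+\phi f'(q)X
\]
has nonpositive divergence whenever $f$ is convex and nondecreasing.
For $f(t)=t$, its normalized flux at infinity is the left side of
\eqref{eq:main}, and Young's inequality bounds its normalized flux
through $\partial\Omega$ by the right side. Replacing $t$ by a smoothing
of $(t-\varepsilon)_+$ removes the critical points.

The proof in \cite{WY} works in a conformal metric. It establishes two
successive monotonicity theorems for a level-set functional, each with
its own vector field, cutoff, and limiting argument. Uniqueness on a
ball is then proved by linearization, the Hopf lemma, and a
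continuation argument. None of these steps is needed here.

Several ingredients come from earlier work. The field $X$, its sign
properties, and the use of Lemma~\ref{lem:newton} correspond to the
first divergence identity of \cite{WY}, which extends that of
\cite{AFM}; see Remark~\ref{rem:relation}. We derive these properties
in a few lines from a divergence formula for level sets that goes back
to Reilly \cite{ReillyHessian}; see also Ghomi and Spruck
\cite[Lemma~2.1]{GhomiSpruck}. Choosing the coefficients of a monotone
quantity by an ordinary differential equation is the method of
\cite{XiaYinZhou,YinZhou}. Our use of $f$ adapts the familiar fact that
convex nondecreasing functions preserve subsolutions. Comparison with
powers is taken from \cite{WY}.

Section~\ref{sec:notation} collects the algebraic facts, and
Section~\ref{sec:identities} computes the divergences of $J$, $K$,
and $X$. Theorem~A is proved in Section~\ref{sec:proof} and Theorem~B
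in Section~\ref{sec:limit}.

\section{Notation and geometric assumptions}\label{sec:notation}

All derivatives and inner products are Euclidean. We abbreviate
\[
 m=n-k\ge2,\qquad c_j=\binom{n-1}{j},
\]
so that $(\alpha+1)(p-1)=m$ and $(j+1)c_{j+1}=(n-1-j)c_j$.
For a square matrix $B$, symmetric or not, $\sigma_j(B)$ and $T_j(B)$
are defined by
\[
 \det(I+tB)=\sum_jt^j\sigma_j(B),\qquad
 \adj(I+tB)=\sum_jt^jT_j(B),
\]
where $\adj$ is the adjugate. Thus $T_j=\sigma_jI-BT_{j-1}$, with
$\sigma_{-1}=0$ and $T_{-1}=0$. If $B=\operatorname{diag}(\lambda)$,
then $T_j(B)$ is diagonal with entries $\sigma_j(\lambda|i)$, where
$\lambda|i$ is the list $\lambda$ with its $i$th entry deleted.

Let $\Gamma_k$ be the set of symmetric matrices with
$\sigma_1,\dots,\sigma_k>0$. Strict $k$-convexity means that
$h\in\Gamma_k$ on $\partial\Omega$, the unit sphere having $h=I$.
Strict star-shapedness means that, for a suitable origin,
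$\partial\Omega$ is the radial graph of a smooth function $r_\Omega>0$
on $\Sphere^{n-1}$. In particular $E$ is connected.

We use Newton's inequality \cite[\S\S2.22, 4.3]{HLP}. For any $d$ real
numbers, the means $e_j=\sigma_j/\binom dj$ satisfy
$e_{j-1}e_{j+1}\le e_j^2$ for $1\le j\le d-1$. If equality holds and
$e_j\ne0$, all the numbers coincide. Since binomial coefficients are
strictly log-concave, it follows that
$\sigma_{j-1}\sigma_{j+1}\le\sigma_j^2$, strictly if $\sigma_j\ne0$.

\begin{lemma}\label{lem:newton}
Let $h$ be a symmetric matrix of size $n-1$ with $H_{k-1}>0$, and put
\[
 \kappa=\frac{H_k}{H_{k-1}}=\frac{k\,\sigma_k(h)}{m\,\sigma_{k-1}(h)},
 \qquad
 Q=\frac{T_{k-1}(h)}{c_k}-\kappa\,\frac{T_{k-2}(h)}{c_{k-1}}.
\]
Then $H_{k+1}\le\kappa H_k$ and $Q\ge0$. If $H_{k+1}=\kappa H_k$ and
$\kappa>0$, then $h=\kappa I$ and $Q>0$.
\end{lemma}

\begin{proof}
The scalar inequality and its equality case are Newton's. Let $\lambda$
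be the eigenvalues of $h$, fix $i$, and write $s_j=\sigma_j(\lambda|i)$.
Since $\sigma_j(h)=s_j+\lambda_is_{j-1}$, the $i$th eigenvalue of
$c_k\sigma_{k-1}(h)Q$ is
\[
 \sigma_{k-1}(h)s_{k-1}-\sigma_k(h)s_{k-2}=s_{k-1}^2-s_ks_{k-2}\ge0.
\]
It is positive if $s_{k-1}\ne0$, as happens when $h=\kappa I$ with
$\kappa>0$.
\end{proof}

\section{Exterior potentials and Euclidean identities}
\label{sec:identities}

Fix $\Omega$ and $u$ as in Theorem~A, and define
\[
 w=u^{-1/\alpha},\qquad q=|Dw|,\qquad
 \mathcal R=\{x\in\overline E:q(x)>0\}.
\]
The function $q$ is continuous on $\overline E$, and $w$ is $C^3$ on
$\mathcal R\supset\partial\Omega$. On $\mathcal R$, let $\nu=Dw/q$, let
$h$ be the shape operator of the level set, and let $\xi$ be the
component of $D\log q$ tangent to it. From now on $H_j$, $\kappa$, and
$Q$ refer to this $h$. By (P3) and strict $k$-convexity, $H_{k-1}>0$ on
$\mathcal R$. On $\partial\Omega$ we have $w=1$ and $q=|Du|/\alpha$,
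and $\nu$ is the outward normal of $\Omega$.

\subsection{Curvature fields of the level sets}

\begin{lemma}\label{lem:fields}
For $0\le j\le n-2$, the $C^1$ field $N_j=c_j^{-1}T_j(D\nu)\nu$ on
$\mathcal R$ satisfies
\begin{equation}\label{eq:N}
 N_j=H_j\nu-c_j^{-1}T_{j-1}(h)\xi,\qquad
 \Div N_j=(n-1-j)H_{j+1}.
\end{equation}
If $z$ is a smooth function of $w$ with positive derivative, then
\begin{equation}\label{eq:Nhessian}
 c_jN_j=T_j\bigl(D^2z/|Dz|\bigr)\nu.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\nu=Dz/|Dz|$ gives
$D\nu=(I-\nu\otimes\nu)D^2z/|Dz|$. In an orthonormal basis ending with
$\nu$, the matrices $D\nu$ and $D^2z/|Dz|$ therefore differ only in the
last row. The last column of an adjugate does not involve the last row
of the matrix, and \eqref{eq:Nhessian} follows.

Taking $z=w$, we find
$D\nu=\left(\begin{smallmatrix}h&\xi\\0&0\end{smallmatrix}\right)$.
Hence $\det(I+tD\nu)=\det(I+th)$ and
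\[
 \adj(I+tD\nu)\nu=\det(I+th)\,\nu-t\adj(I+th)\xi.
\]
By the Piola identity \cite[\S8.1.4]{Evans}, the adjugate of the
Jacobian matrix of a $C^2$ map has divergence-free columns. For the map
$x+t\nu(x)$ this gives
\[
 \Div\bigl(\adj(I+tD\nu)\nu\bigr)
 =\tr\bigl(\adj(I+tD\nu)D\nu\bigr)
 =\frac{\mathrm d}{\mathrm dt}\det(I+th).
\]
The coefficients of $t^j$ in these two identities give \eqref{eq:N}.
\end{proof}

\subsection{The divergence identities}

On $\mathcal R$ put $\mu=w^{-m}q^{p-1}=(|Du|/\alpha)^{p-1}$ and
\[
 J=\mu N_{k-1},\qquad K=\mu N_k,\qquad X=wK-qJ,\qquad
 \rho=\mu H_{k-1}>0,\qquad \theta=w\kappa-q.
\]
Formula \eqref{eq:Nhessian} with $z=-u$ shows that the field in (P4) is
$F=c_{k-1}\alpha^{p-1}J$. Since $\Div F=(-1)^k\LL u$, the equation reads
\[
 \Div J=0\qquad\text{on }\mathcal R.
\]
By \eqref{eq:N},
\begin{equation}\label{eq:components}
 \ip{J}{\nu}=\rho,\qquad K=\kappa J-\mu Q\xi,\qquad
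 X=\theta J-w\mu Q\xi,\qquad \ip{X}{\nu}=\rho\theta,
\end{equation}
where $Q\xi$ is tangent to the level set. Lemma~\ref{lem:newton} shows
that both terms are nonnegative in
\[
 \mathcal E=(p-1)\mu\ip{Q\xi}{\xi}+(m-1)\mu(\kappa H_k-H_{k+1}).
\]

\begin{proposition}\label{prop:identities}
On $\mathcal R$,
\begin{align}
 \ip{J}{Dq}&=-(\alpha+1)\frac{\rho q\theta}{w},\label{eq:Jq}\\
 \ip{X}{Dq}&\le0,\label{eq:Xq}\\
 \Div X&=\frac{\rho\theta}{w}(\alpha q-\theta)-w\mathcal E.
 \label{eq:divX}
\end{align}
\end{proposition}

\begin{proof}
Since $\Div N_{k-1}=mH_k$, the equation expands to
\[
 0=\ip{J}{D\log\mu}+m\kappa\rho
  =\frac{p-1}{q}\ip{J}{Dq}-m\frac{\rho q}{w}+m\kappa\rho,
\]
which is \eqref{eq:Jq}. By \eqref{eq:components},
$\ip{X}{Dq}=\theta\ip{J}{Dq}-wq\mu\ip{Q\xi}{\xi}$. Both terms are
nonpositive, so \eqref{eq:Xq} holds.

The tangential part of $D\log\mu$ is $(p-1)\xi$. Subtracting
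$\kappa\Div J=0$ from $\Div K$, we therefore get
\[
 \Div K=\ip{K-\kappa J}{D\log\mu}
        +\mu\bigl[(m-1)H_{k+1}-m\kappa H_k\bigr]
       =-\kappa^2\rho-\mathcal E.
\]
Consequently
\[
 \Div X=w\Div K+\ip{K}{Dw}-\ip{J}{Dq}
 =-\kappa\rho\theta+(\alpha+1)\frac{\rho q\theta}{w}-w\mathcal E.
\]
Substituting $\kappa=(q+\theta)/w$ gives \eqref{eq:divX}.
\end{proof}

\subsection{The normalized flux}

\begin{lemma}\label{lem:flux}
Let $R_\infty=\mathsf a^{1/\alpha}$. As $r=|x|\to\infty$, uniformly in
direction,
\begin{equation}\label{eq:infinity}
 \frac wr\to\frac1{R_\infty},\qquad q\to\frac1{R_\infty},\qquad
 r^{n-1}J-R_\infty^{m-p+1}\frac xr\to0,\qquad r^{n-1}X\to0.
\end{equation}
Moreover $\CC(\Omega;u)=R_\infty^{m-p+1}$.
\end{lemma}

\begin{proof}
By (P5), the functions $y\mapsto w(ry)/r$ converge to $|y|/R_\infty$ in
$C^2$ near the unit sphere. This gives the first two limits and, by
\eqref{eq:N}, $r^jN_j-x/r\to0$. The other two limits now follow from
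the definitions of $J$ and $X$.

In particular the critical set is a compact subset of $E$. For large
$r$, choose $\zeta\in C_c^\infty(E\cap B_r)$ equal to $1$ near this
set. The $C^1$ field $(1-\zeta)J$ has divergence $-\ip{J}{D\zeta}$,
whose integral vanishes by (P4). Hence $J$ has the same flux through
$\partial\Omega$ and through $\partial B_r$. The first flux is
$\omega_{n-1}\CC(\Omega;u)$, and the second tends to
$\omega_{n-1}R_\infty^{m-p+1}$.
\end{proof}

\section{The monotonicity}\label{sec:proof}

\subsection{The effective inequality}

Define
\[
 \phi=pu+\frac{\alpha+1}{\alpha}(1-u),\qquad
 \mathcal D=\frac{\rho\theta^2}{w}+w\mathcal E\ge0.
\]
The weight $\phi$ is positive and bounded. Since $Du/u=-\alpha Dw/w$,
it satisfies
\begin{equation}\label{eq:phi}
 D\phi=(\alpha+1-\alpha\phi)\frac{Dw}{w},\qquad
 \phi=p\quad\text{on }\partial\Omega.
\end{equation}
The first property will cancel the terms linear in $\theta$, and the
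second produces the coefficients of Young's inequality.

\begin{theorem}\label{thm:effective}
Under the hypotheses of Theorem~A,
\begin{equation}\label{eq:effective}
 R_\infty^{m-p}+\avgint_{\mathcal R}\phi\,\mathcal D\dd x
 \le\avgint_{\partial\Omega}
 \bigl(p\,q^{p-1}\kappa-(p-1)q^p\bigr)H_{k-1}\dd S.
\end{equation}
\end{theorem}

\begin{proof}
Given $\varepsilon>0$, mollify $(t-\varepsilon)_+$ to obtain a smooth
convex nondecreasing function $f$ that vanishes near $0$ and equals
$t-\varepsilon$ for $t\ge2\varepsilon$. Put
\[
 Z=f(q)J+\phi f'(q)X\quad\text{on }\mathcal R,\qquad
 Z=0\quad\text{on }\overline E\setminus\mathcal R.
\]
As $q$ is continuous, $Z$ vanishes near the critical set, so it is
$C^1$ on $\overline E$.

On $\mathcal R$ we have $\ip{X}{Dw}=\rho q\theta$. Thus \eqref{eq:Jq},
\eqref{eq:phi}, and \eqref{eq:divX} give
\[
 \ip{J}{Dq}+\Div(\phi X)
 =\frac{\rho q\theta}{w}
  \bigl[-(\alpha+1)+(\alpha+1-\alpha\phi)+\alpha\phi\bigr]
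  -\phi\,\mathcal D
 =-\phi\,\mathcal D.
\]
Using $\Div J=0$ and \eqref{eq:Xq}, we conclude that
\[
 \Div Z=-f'(q)\phi\,\mathcal D+f''(q)\phi\ip{X}{Dq}
 \le-f'(q)\phi\,\mathcal D.
\]
Integrate over $E\cap B_r$ and let $r\to\infty$. If $2\varepsilon$ is
smaller than both $R_\infty^{-1}$ and $\min_{\partial\Omega}q$, then
\eqref{eq:infinity} and \eqref{eq:components} yield
\[
 (R_\infty^{-1}-\varepsilon)R_\infty^{m-p+1}
 +\avgint_{\{q\ge2\varepsilon\}}\phi\,\mathcal D\dd x
 \le\avgint_{\partial\Omega}\rho\,(q-\varepsilon+p\theta)\dd S.
\]
On $\partial\Omega$ we have $\rho=q^{p-1}H_{k-1}$ and
$\theta=\kappa-q$. Monotone convergence as $\varepsilon\downarrow0$
gives \eqref{eq:effective}.
\end{proof}

\begin{remark}\label{rem:relation}
When the conformal change in \cite{WY} is undone, the first vector
field of that paper becomes a negative multiple of $uX$. Its second
field $Y_\lambda$ becomes a negative multiple of
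$qJ+\frac{\alpha+1}{\alpha}(1-\lambda u)X$, and is used there with
$\lambda\uparrow1$. Our weight corresponds to the negative value
$\lambda=-(p-1)(m-p)/m$. This choice lets a single integration replace
both monotonicity theorems, and the function $f$ replaces both cutoffs.
\end{remark}

\subsection{The boundary inequality and rigidity}

\begin{proof}[Proof of Theorem~A (inequality case)]
On $\partial\Omega$ both $q$ and $\kappa$ are positive, and Young's
inequality gives $p\,q^{p-1}\kappa-(p-1)q^p\le\kappa^p$.
Theorem~\ref{thm:effective} and Lemma~\ref{lem:flux} therefore imply
\begin{equation}\label{eq:remainder}
 \CC(\Omega;u)^{\frac{m-p}{m-p+1}}
 +\avgint_{\mathcal R}\phi\,\mathcal D\dd x
 \le\avgint_{\partial\Omega}\frac{H_k^p}{H_{k-1}^{p-1}}\dd S.
\end{equation}
This contains \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~A (equality case)]
\emph{Equality determines the domain and the potential.}
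If \eqref{eq:main} is an equality, then \eqref{eq:remainder} forces
$\theta=0$ and $\mathcal E=0$ on $\mathcal R$. Thus $\kappa=q/w>0$ and
$H_{k+1}=\kappa H_k$. By Lemma~\ref{lem:newton}, $h=\kappa I$ and
$Q>0$, so $\mathcal E=0$ also gives $\xi=0$. Now $J=\rho\nu$, and
\eqref{eq:Jq} shows that the normal derivative of $q$ vanishes as well.
Hence $Dq=0$ on $\mathcal R$.

Each set $\{q=c\}$ with $c>0$ is then open and closed in the connected
set $E$, so $q\equiv1/R_\infty$ by \eqref{eq:infinity}. Throughout $E$
we obtain
\[
 D(w\nu)=q\,\nu\otimes\nu+w\kappa\,(I-\nu\otimes\nu)=I/R_\infty.
\]
Therefore $w\nu=(x-x_0)/R_\infty$ for some $x_0$, and
$w=|x-x_0|/R_\infty$. Since $w>1$ in $E$ and $w=1$ on $\partial E$, the
set $E$ is open and closed in $\{|x-x_0|>R_\infty\}$. It follows that
\begin{equation}\label{eq:radial}
 \Omega=B_{R_\infty}(x_0),\qquad u=(R_\infty/|x-x_0|)^\alpha.
\end{equation}

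\emph{Every potential of a ball gives equality.}
We first rewrite the equation, on any domain, for a power $z=w^L$ with
$L>1$. Put $B=D^2z/|Dz|$, so that $B\nu=D\log|Dz|=D\log(w^{L-1}q)$.
By \eqref{eq:Nhessian} and \eqref{eq:Jq}, on $\mathcal R$,
\begin{equation}\label{eq:power}
 \frac{\ip{T_{k-1}(B)\nu}{B\nu}}{\sigma_{k-1}(h)}
 =\frac{\ip{J}{D\log(w^{L-1}q)}}{\rho}
 =\Bigl(1+\frac\alpha L\Bigr)\frac{|Dz|}{z}-(1+\alpha)\kappa.
\end{equation}

Now let $\Omega=B_R(0)$. The quotient $z/|x|$ tends to infinity by
\eqref{eq:infinity}, so it attains a minimum on $\overline E$. Suppose
that this happens at a point $x\in E$, and write $r=|x|$. There
$Dz/z=x/r^2\ne0$, so $x\in\mathcal R$, and the second derivative test
gives
\[
 B\ge D^2|x|=(I-\nu\otimes\nu)/r\ge0.
\]
Hence $BT_{k-1}(B)\ge0$, and the left side of \eqref{eq:power} is
nonnegative. The tangential block of $B$ is $h\ge I/r$, so
\[
 k\sigma_k(h)=\tr\bigl(hT_{k-1}(h)\bigr)
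 \ge\frac1r\tr T_{k-1}(h)=\frac mr\,\sigma_{k-1}(h),
\]
that is, $\kappa\ge1/r$. The right side of \eqref{eq:power} is then at
most $\alpha(L^{-1}-1)/r<0$, a contradiction.

The minimum is thus attained on $\partial B_R$, which means that
$w^L\ge|x|/R$ in $E$, with equality on the boundary. Taking the normal
derivative and letting $L\downarrow1$ gives $q\ge1/R$ on
$\partial B_R$. Since $H_j=R^{-j}$ there, we get
$\CC(B_R;u)\ge R^{m-p+1}$, while the right side of \eqref{eq:main} is
$R^{m-p}$. So \eqref{eq:main} is an equality, and \eqref{eq:radial}
identifies $u$.
\end{proof}

\section{The limit as \texorpdfstring{$p\downarrow1$}{p tends to 1}}
\label{sec:limit}

Both bounds for the limiting flux follow from formulas already proved.
We need two further classical facts. First, adding a positive
semidefinite matrix to an element of $\Gamma_k$ gives an element of
$\Gamma_k$ \cite{CNS}. Second, a normal variation of $\partial\Omega$
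with speed $\eta$ changes $A_j$ at the rate
$\frac{n-1-j}{\omega_{n-1}}\int_{\partial\Omega}H_{j+1}\eta\dd S$
\cite{ReillyVariation}.

\begin{proof}[Proof of Theorem~B]
\emph{Upper bound for the flux.}
Write $M_p=\CC(\Omega;u_p)/A_{k-1}$. This is the mean of $q^{p-1}$ with
respect to the measure $H_{k-1}\dd S$ on $\partial\Omega$. The right
side of \eqref{eq:effective} is positive, so the mean of $q^p$ is at
most $\frac{p}{p-1}M_p\max_{\partial\Omega}\kappa$. By Jensen's
inequality the same mean is at least $M_p^{p/(p-1)}$. Hence
\[
 M_p\le\Bigl(\frac{p}{p-1}\max_{\partial\Omega}\kappa\Bigr)^{p-1}
 \longrightarrow1\qquad\text{as }p\downarrow1.
\]

\emph{Lower bound for the flux.}
We repeat the comparison made for the ball, replacing $|x|$ by a power
$g=G^\beta$ of the gauge $G(x)=|x|/r_\Omega(x/|x|)$. Powers of the
gauge also serve as barriers in \cite{Xiao,WY}. The level sets of $G$
are dilates of $\partial\Omega$. Let $h_0\in\Gamma_k$ be their shape
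operator and $\kappa_0>0$ the corresponding quotient $H_k/H_{k-1}$.
The matrices $D^2g/|Dg|$ and $D^2G/|DG|$ differ only in the normal
diagonal entry, and
\[
 \sigma_j\Bigl(\frac{D^2g}{|Dg|}\Bigr)
 =\sigma_j\Bigl(\frac{D^2G}{|DG|}\Bigr)
  +(\beta-1)\frac{|DG|}{G}\,\sigma_{j-1}(h_0).
\]
By compactness and homogeneity, we can fix $\beta>1$ and then $c>0$,
both independent of $p$, such that $D^2g\in\Gamma_k$ and
$\kappa_0\ge c|Dg|/g$ on $\overline E$. Take $L=\max\{2\beta,2/c\}$
and $z=w^L$. Then $z/g$ tends to infinity and so attains a minimum on
$\overline E$.

Suppose that it does so in $E$. At that point $Dz/z=Dg/g\ne0$ and
$B\ge D^2g/|Dg|$. Thus $B\in\Gamma_k$ and $h\ge h_0$. The segment from
$h_0$ to $h$ lies in $\Gamma_k$, where the gradient of $\kappa$ as a
function of the matrix is $Q/H_{k-1}\ge0$. Hence
$\kappa\ge\kappa_0\ge c|Dz|/z$. By the recurrence for $T_k$ and
Lemma~\ref{lem:fields},
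\[
 \ip{T_{k-1}(B)\nu}{B\nu}=\sigma_k(B)-\sigma_k(h)
 >-\frac mk\,\kappa\,\sigma_{k-1}(h).
\]
Dividing \eqref{eq:power} by $\kappa$ therefore gives
\[
 1+\alpha-\frac mk<\frac1c\Bigl(1+\frac\alpha L\Bigr)
 \le\frac1c+\frac\alpha2.
\]
This is false for $p$ close to $1$, because $\alpha\to\infty$. For such
$p$ we obtain $w^L\ge g$ in $E$, and so $q\ge|Dg|/L$ on
$\partial\Omega$. Thus
$M_p\ge(\min_{\partial\Omega}|Dg|/L)^{p-1}\to1$.
This proves the limit of the flux, and \eqref{eq:AF} follows by letting
$p\downarrow1$ in \eqref{eq:main}.

\emph{Equality.}
Here we follow the variational argument of \cite{WY}; compare
\cite{GuanLi}. Suppose that \eqref{eq:AF} is an equality, so that
$A_k=\Lambda A_{k-1}$ with $\Lambda=A_{k-1}^{-1/m}$. Small smooth
perturbations of $\Omega$ satisfy the same hypotheses, and hence
satisfy \eqref{eq:AF}. The first variation of $A_k-A_{k-1}^{(m-1)/m}$
must then vanish, which means that $H_{k+1}=\Lambda H_k$.
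Lemma~\ref{lem:newton} gives $\kappa\ge\Lambda$. Since
$\int_{\partial\Omega}(\kappa-\Lambda)H_{k-1}\dd S=0$, we have
$\kappa=\Lambda$, and the same lemma gives $h=\Lambda I$. So
$x-\nu/\Lambda$ is constant on the connected hypersurface
$\partial\Omega$, which is therefore a sphere. Balls give equality
because $A_j(B_R)=R^{n-1-j}$.
\end{proof}

\end{document}
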